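\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{op}[thm]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Dense failure of Rolle's theorem]
{Rolle's theorem fails for a dense subspace of slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an infinite-dimensional Banach space whose dual norm is locally
uniformly rotund. Up to renorming, this covers every reflexive space and
every separable space with a $C^1$ bump function. We construct a dense
linear subspace $E$ of $X^*$ such that every open set $U\subseteq X$ is the
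set of positivity of a $C^1$ Lipschitz function $f\geq0$ with
$f'(x)\notin E$ for all $x\in U$. Continuous functions and equivalent norms
can be approximated by $C^1$ functions whose derivatives miss $E$. It
follows that every infinite-dimensional space with a $C^1$ norm has a $C^1$
Lipschitz bump whose gradients generate a cone with empty interior. This
answers a question of Azagra and Jim\'enez-Sevilla. We also settle the
higher order problem in the classical spaces: $\ell_q$ has such a bump of
class $C^p$ if and only if $p<q$, and $L_q[0,1]$ has one if and only if
$p<q$ or $q\in\{4,6,8,\dots\}$.
\end{abstract}

\maketitle

\section[Introduction]{Introduction and main results}

A bump on a real Banach space $X$ is a nonzero real function with bounded
support. In finite dimensions every smooth bump has a critical point in the
interior of its support. Shkarin \cite{Shk} discovered that this form of
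Rolle's theorem can fail in infinite dimensions. Azagra and
Jim\'enez-Sevilla \cite[Theorem 1.1]{AJ1} proved that every
infinite-dimensional space with a $C^p$ (Lipschitz) bump has another one,
$f$, with $f'(x)\neq0$ on the interior of $\supp f$. Later work has shown
that, in many spaces, the support can be prescribed and the maps without
critical points are dense among the continuous ones; see
\cite{AC,HJ,AJ3,ADG,GB,AGJ,W}. In particular, \cite{AJ3} does this for real
functions on spaces with separable dual.

We are concerned with how much more than the single value $0$ the
derivative can omit. Put
$\mathcal C(f)=\{\lambda f'(x):\lambda\geq0,\ x\in X\}$. For a $C^1$ bump
this cone is always dense in $X^*$, and it is residual if $X$ has the
Radon--Nikod\'ym property \cite[Section 4]{AJ1}. Open Problem 4.5 of
\cite{AJ1} asks whether a (separable reflexive) infinite-dimensional space
with a $C^p$ (Lipschitz) bump has one for which $\mathcal C(f)$ has empty
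interior.

Three results are closest to this question. Azagra and Deville \cite{AD}
answered it for $p=1$ in nonreflexive spaces with separable dual. H\'ajek
and Johanis \cite{HJ} proved that, on a separable space which contains
$c_0$ and has a $C^p$ bump, continuous functions can be approximated by
$C^p$ functions whose derivatives have meagre range and miss a given
$\sigma$-compact set. In the reflexive case, the answer for $\ell_2$ and
$p=1$ is given in \cite{AJ1,AJ2}, by a method which requires a
superreflexive space that is an infinite sum of copies of itself.

Our main result needs no decomposition of the space. As usual, LUR stands
for locally uniformly rotund.

\begin{thm}\label{main}
Let $X$ be an infinite-dimensional Banach space with an equivalent norm
whose dual norm is LUR. Then every countable subset of $X^*$ is contained
in a norm-dense linear subspace $E$ of $X^*$ with the following properties.
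\begin{itemize}
\item[(1)] For every open set $U\subseteq X$ there is a $C^1$ Lipschitz
function $f:X\to[0,1]$ such that $U=\{f>0\}$ and $f'(x)\notin E$ for all
$x\in U$.
\item[(2)] If $U\subseteq X$ is open and $h:U\to\R$,
$\varepsilon:U\to(0,\infty)$ are continuous, there is a $C^1$ function
$g:U\to\R$ such that $|g-h|\leq\varepsilon$ and $g'(x)\notin E$ for all
$x\in U$.
\item[(3)] Every equivalent norm on $X$ is a uniform limit on $X$ of $C^1$
Lipschitz functions $g$ with $g'(X)\cap E=\emptyset$.
\end{itemize}
\end{thm}

The hypothesis holds if $X^*$ is separable, if $X$ is reflexive, and more
generally if $X$ is a weakly compactly generated Asplund space
\cite[Chapter VII]{DGZ}. By the residuality mentioned above, the range of
the derivative cannot be made meagre in this generality.

Let us say that a $C^1$ bump $f$ {\em fails Rolle's theorem densely} if
there is a norm-dense linear subspace $E$ of $X^*$ such that
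$f'(x)\notin E$ for every $x$ in the interior of $\supp f$. Since $f'$
vanishes at all other points, we then have $\mathcal C(f)\cap E=\{0\}$. In
particular $\mathcal C(f)$ has empty interior.

\begin{cor}\label{char}
Let $X$ be a Banach space which contains $c_0$ or has an
infinite-dimensional separable complemented subspace. The following are
equivalent.
\begin{itemize}
\item[(1)] $X$ has a $C^1$ (Lipschitz) bump.
\item[(2)] $X$ has a $C^1$ (Lipschitz) bump which fails Rolle's theorem
densely.
\end{itemize}
\end{cor}

The same construction, together with a known result for nonreflexive
spaces \cite{JM}, answers the question about cones in every space with a
smooth norm.

\begin{cor}\label{norm}
Every infinite-dimensional Banach space with an equivalent $C^1$ norm has a
$C^1$ Lipschitz bump $f$ such that $\mathcal C(f)$ has empty interior. If
the space contains $c_0$ or an infinite-dimensional reflexive subspace,
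then $f$ can be chosen to fail Rolle's theorem densely.
\end{cor}

One might expect the same to hold for every order of smoothness. This is
false, and the answer distinguishes $\ell_4$ from $L_4$.

\begin{thm}\label{classical}
Let $1<q<\infty$, $p\in\N\cup\{\infty\}$, and let $X$ be $\ell_q$ or
$L_q[0,1]$. The following are equivalent.
\begin{itemize}
\item[(1)] $X$ has a $C^p$ Lipschitz bump which fails Rolle's theorem
densely.
\item[(2)] $X$ has a $C^p$ bump $f$ such that $\mathcal C(f)$ has empty
interior.
\item[(3)] Either $p<q$, or $X=L_q[0,1]$ and $q\in\{4,6,8,\dots\}$.
\end{itemize}
\end{thm}

Thus, for separable spaces and for reflexive spaces, Open Problem 4.5 of
\cite{AJ1} has a positive answer when $p=1$ and a negative one for each
$p\geq2$. Open Problem 4.6 of that paper, on the approximation of
equivalent norms of $\ell_2$, is answered by Theorem \ref{main}(3) and
Remark \ref{analytic}. We have not been able to prove Corollary \ref{char}
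for every nonseparable space.

Section 2 contains the proof of Theorem \ref{main}. The corollaries are
derived in section 3, and Theorem \ref{classical} is proved in section 4.

\section[Proofs]{The proofs}

The subspace $E$ will be $\bigcup_kX_k^\perp$ for a decreasing sequence of
closed subspaces $X_k$ of $X$. So we must prevent critical points on every
coset of every $X_k$. A convex function can only be critical on a coset at
a point where it is minimal. We first flatten a given convex function, so
that its set of minima on each coset has room for a small twisted tube. We
then add a perturbation which keeps decreasing along that tube. Convexity
takes care of the points outside the flat part, and each perturbation is
too small to spoil the previous ones.

Twisted tubes, and the idea of using a counterexample to Rolle's theorem
at infinitely many scales, come from \cite{AJ1}. Our tube is built in $c_0$
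and is only tested against single coordinate vectors. This is what allows
us to work with uncomplemented subspaces.

A map $g$ on $X$ is {\em $Y$-invariant} if $g(x+y)=g(x)$ for all $x\in X$
and $y\in Y$. A real function $g$ is {\em coercive} if $g(x)\to\infty$ as
$\|x\|\to\infty$.

\begin{thm}\label{key}
Let $X$ be an infinite-dimensional Banach space such that either
\begin{itemize}
\item[(a)] the norm of $X^*$ is LUR, or
\item[(b)] $X$ has a $C^1$ norm and an infinite-dimensional reflexive
subspace.
\end{itemize}
Let $D\subset X^*$ be countable. There are closed subspaces
$X_1\supseteq X_2\supseteq\cdots$ such that $E=\bigcup_kX_k^\perp$ is dense
in $X^*$, contains $D$, and has the following property. For every convex,
coercive, $C^1$ Lipschitz function $\phi$ on $X$ there are convex $C^1$
Lipschitz functions $G_k$ converging uniformly to $\phi$, and a $C^1$
Lipschitz function $P:X\to[-1,1]$, such that
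$$
P'(x)\notin E_x:=E+\spn\{G_k'(x):k\in\N\}\qquad\text{for every }x\in X.
$$
\end{thm}

We will use a standard smoothing lemma.

\begin{lem}\label{smoothing}
Suppose that the norm of $X^*$ is LUR. Every convex, $L$-Lipschitz,
$Y$-invariant function $\psi$ on $X$ is a uniform limit, from below, of
$C^1$ functions with the same three properties.
\end{lem}
\begin{proof}
For $\lambda>0$ the function
$$
\psi_\lambda(x)=\inf_{y\in X}\{\psi(x-y)+\lambda\|y\|^2\}
=\max_{a\in X^*}\Big\{a(x)-\psi^*(a)-\frac{\|a\|^2}{4\lambda}\Big\},
$$
where $\psi^*$ is the Fenchel conjugate, has the three properties, and
$\psi-L^2/(4\lambda)\leq\psi_\lambda\leq\psi$. Let $a$ be a subgradient of
$\psi_\lambda$ at $x$, and let $a_n$ be subgradients at points $x_n\to x$.
Then $a$ attains the above maximum and $(a_n)$ is a maximizing sequence.
Comparison with $(a+a_n)/2$ gives $2\|a\|^2+2\|a_n\|^2-\|a+a_n\|^2\to0$.
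Hence $a_n\to a$ in norm, and $\psi_\lambda$ is $C^1$.
\end{proof}

We take Theorem \ref{key} for granted for the moment and deduce the main
result.

\begin{center}
{\bf Proof of Theorem \ref{main}}.
\end{center}

By a theorem of Haydon \cite[Theorem A]{Hay}, a space with LUR dual norm
can be renormed so that both the norm and its dual norm are LUR. We use
such a norm, and take $X_k$ and $E$ from Theorem \ref{key}.

To prove (3), approximate the given norm by a function $\phi$ from Lemma
\ref{smoothing}, and take $g=G_k+P/k$ with $k$ large.

For (1) and (2), apply Theorem \ref{key} to $\phi(x)=(1+\|x\|^2)^{1/2}$.
Let $\mathcal B$ be the algebra of bounded $C^1$ Lipschitz functions $u$
with $u'(x)\in E_x$ for all $x$. The following claim is in the spirit of
the construction of partitions of unity in \cite[Theorem VIII.3.12]{DGZ}.

\smallskip
\noindent{\em Claim. For every open set $U$ there are countably many
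functions $u_i\in\mathcal B$, with values in $[0,1]$ and vanishing off $U$,
such that the interiors of the sets $\{u_i=1\}$ cover $U$.}
\smallskip

Put $d=\min\{1,\dist(\cdot,X\setminus U)\}$. Let $\psi_k$ be the supremum
of the affine minorants of $\phi+d$ whose linear part lies in $X_k^\perp$.
It is convex, $1$-Lipschitz and $X_k$-invariant, and $\psi_k\leq\phi$ off
$U$.

Let $x\in U$, and let $A$ be the affine function tangent to $\phi$ at $x$.
Since $\phi(y)$ is the norm of $(1,y)$ in the LUR space $\R\oplus_2X$, the
function $\phi-A\geq0$ has a positive infimum on the sphere of centre $x$
and radius $d(x)/2$. By convexity it grows at least linearly outside this
sphere, while $d\geq d(x)/2$ inside. So there is $\eta>0$ such that
$$
\phi(y)+d(y)\geq A(y)+\eta(1+\|y-x\|)\qquad\text{for all }y\in X.
$$
Choose $k$ and $a\in X_k^\perp$ with $\|a-\phi'(x)\|\leq\eta$. Then
$y\mapsto\phi(x)+\eta+a(y-x)$ is a minorant of $\phi+d$, whence
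$\psi_k(x)>\phi(x)$. Therefore $U=\bigcup_k\{\psi_k>\phi\}$.

Smoothing $\psi_k$ by Lemma \ref{smoothing} and replacing $\phi$ by some
$G_j$, we get $C^1$ Lipschitz functions $w_{k,m}$ with
$|w_{k,m}-(\psi_k-\phi)|\leq1/m$ and $w_{k,m}'(x)\in E_x$ for all $x$. Let
$\zeta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,\infty)$. The functions $\zeta(mw_{k,m})$ prove the claim.

\smallskip
The functions $\rho_i=u_i\prod_{j<i}(1-u_j)$ belong to $\mathcal B$, vanish
off $U$, and form a locally finite partition of unity on $U$. If the
numbers $\varepsilon_i>0$ are small enough, then
$f=e^P\sum_i\varepsilon_i\rho_i$ is $C^1$ and Lipschitz on $X$, takes
values in $[0,1]$, and is positive exactly on $U$. For $x\in U$ we have
$f'(x)\in f(x)P'(x)+E_x$, so $f'(x)\notin E$. This proves (1).

For (2), apply the claim to each of the open sets
$$
U_{s,r}=\{x\in U:|h(x)-s|<r<\varepsilon(x)/2\},\qquad s,r\in\mathbb Q,\ r>0,
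$$
which cover $U$. List all the resulting functions in one sequence $(u_i)$,
where $u_i$ vanishes off $U_{s_i,r_i}$, and define $\rho_i$ as before. Then
$g=\sum_i\rho_i\,(s_i+r_iP)$ satisfies $|g-h|\leq\varepsilon$ on $U$.
Moreover $g'(x)\in\big(\sum_ir_i\rho_i(x)\big)P'(x)+E_x$, so
$g'(x)\notin E$. \qed

\medskip

The proof of Theorem \ref{key} rests on the next lemma. We write $e_n$ for
the unit vectors of $c_0$, $\partial_n$ for the corresponding partial
derivatives, and $\|a\|_\infty=\max_n|a(e_n)|$ for $a\in c_0^*$.

\begin{lem}\label{tube}
There are a bounded $C^\infty$ function $V:c_0\to\R$ and constants
$K,M\geq1$ with the following properties.
\begin{itemize}
\item[(1)] $(1+\|y\|)\|V'(y)\|\leq K$ for all $y\in c_0$.
\item[(2)] For every $y\in c_0$ there is $e\in\{\pm e_n\}_n$ such that
$$
V'(y)(y+z+Me)\geq\|V'(y)\|_\infty>0\qquad\text{whenever }\|z\|\leq1.
$$
\item[(3)] For $1<q<\infty$, each derivative of the restriction of $V$ to
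$\ell_q$ is bounded on bounded subsets of $\ell_q$.
\end{itemize}
\end{lem}

\begin{proof}
We index the coordinates of $c_0$ by $\Z\cup\{*\}$, and use the classical
smooth norm of $c_0$ (see \cite[Chapter V]{DGZ}). Namely, let $\Phi$ be an
even convex $C^\infty$ function on $\R$ with
$\Phi^{-1}(0)=[-\frac12,\frac12]$ and $\Phi(1)=1$, and let $\nu$ be the
Minkowski functional of $\{y:\sum_n\Phi(y_n)\leq1\}$. Then
$\|y\|\leq\nu(y)\leq2\|y\|$. By the implicit function theorem $\nu$ is
$C^\infty$ away from $0$, and $\partial_n\nu(y)$ is a positive multiple of
$\Phi'(y_n/\nu(y))$. Hence
\begin{equation}\label{sign}
y_n\,\partial_n\nu(y)\geq\tfrac12\nu(y)\,|\partial_n\nu(y)|.
\end{equation}
Also, $\nu(y)=|y_*|$ if $|y_*|\geq2|y_n|$ for all $n\in\Z$.

\smallskip
{\em The tube.} Let $\theta:\R\to[0,1]$ be a $C^\infty$ function which
vanishes outside $(-\frac12,\frac34)$, has $\theta'>0$ on
$(-\frac12,\frac12]$, and is affine on $[-\frac14,\frac14]$. Let
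$\kappa:\R\to\R$ be $C^\infty$ and bounded together with each of its
derivatives, with $\kappa'>0$, and with $\kappa(t)=40t$ for
$|t|\leq\frac14$. Put
$$
\gamma(t)=\sum_{n\in\Z}\theta(t-n)e_n,\qquad
\Gamma(t)=\gamma(t)+\kappa(t)e_*\qquad(t\in\R).
$$
Both paths are affine on $[-\frac14,\frac14]$. At most two coordinates of
$\gamma(t)$ are nonzero, and the last of them is the one with
$t-n\in(-\frac12,\frac12]$. So $\gamma$ is injective and $\gamma'$ never
vanishes. Moreover $\gamma(t+1)$ is a shift of $\gamma(t)$, and
$\gamma(s)$, $\gamma(t)$ have disjoint supports when $|s-t|\geq2$. By
compactness there is $c>0$ with
$$
\langle\gamma'(t),\gamma'(t)\rangle\geq c,\qquad
\|\gamma(s)-\gamma(t)\|\geq c\min\{1,|s-t|\},
$$
where $\langle y,z\rangle=\sum_{n\in\Z}y_nz_n$. For a small
$r\in(0,\frac14)$, let $\Omega$ be the bounded set of those $y$ for which
some $t\in\R$ satisfies
$$
\langle y-\Gamma(t),\gamma'(t)\rangle=0,\qquad \nu(y-\Gamma(t))<4r.
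$$
The derivative of $s\mapsto\langle y-\Gamma(s),\gamma'(s)\rangle$ is
$$
\langle y-\Gamma(s),\gamma''(s)\rangle-\langle\gamma'(s),\gamma'(s)\rangle.
$$
If $r$ is small enough, two admissible values of $t$ differ by at most
$8r/c$, and this derivative is at most $-c/2$ between them. So $t=t(y)$ is
unique. By the implicit function theorem $\Omega$ is open and $t$ is
$C^\infty$ with bounded derivative. The functional $t'=t'(y)$ is a positive
multiple of $\langle\cdot,\gamma'(t)\rangle$.

Write $w=y-\Gamma(t(y))$ and $\rho=\rho(y)=\nu(w)$. Where $\rho>0$ we have
\begin{equation}\label{rho}
\rho'=\nu'(w)-\nu'(w)(\Gamma'(t))\,t',\qquad t'(w)=0,\qquad\rho'(w)=\rho.
\end{equation}
The set $\{y\in\Omega:\rho(y)\leq3r\}$ is closed in $c_0$, because $t$ is
bounded along any Cauchy sequence in this set.

\smallskip
{\em The function.} Put $B(y)=\nu(y-\Gamma(0))$ and $\beta(t)=2+\arctan t$.
Choose $C^\infty$ functions $\xi,\chi:[0,\infty)\to[0,1]$ as follows. The
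function $\xi$ is $0$ on $[0,r]$ and $1$ on $[3r,\infty)$, has $\xi'>0$ on
$(r,3r)$, and is convex on $[r,2r]$. The function $\chi$ is nonincreasing,
and is $1$ on $[0,r]$ and $0$ on $[2r,\infty)$. Define
$$
V_0=\xi(\rho)(1+B)-\chi(\rho)\beta(t)\ \text{ on }\Omega,\qquad
V_0=1+B\ \text{ off }\Omega.
$$
Since $\xi(\rho)$ vanishes near $\Gamma(0)$, the function $V_0$ is
$C^\infty$ and Lipschitz on $c_0$. On $\Omega$,
\begin{equation}\label{derV}
V_0'=\xi(\rho)B'+A\rho'-\chi(\rho)\beta'(t)\,t',
\end{equation}
where $A=\xi'(\rho)(1+B)-\chi'(\rho)\beta(t)\geq\xi'(\rho)\geq0$. The first
two terms are absent when $\rho\leq r$.

Off $\Omega$ we have $V_0'=B'\neq0$. To see that $V_0'(y)\neq0$ for
$y\in\Omega$ we distinguish four cases.
\begin{itemize}
\item[(i)] $\rho\leq r$. Then $V_0'=-\beta'(t)t'\neq0$.
\item[(ii)] $r<\rho\leq2r$. Here
$\xi(\rho)\leq r\xi'(\rho)<\xi'(\rho)$ and $|B'(w)|\leq\rho$. So
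\eqref{rho} gives $V_0'(w)\geq\rho\,(\xi'(\rho)-\xi(\rho))>0$.
\item[(iii)] $\rho>2r$ and $|t|\leq\frac14$. Let
$v=y-\Gamma(0)=w+t\Gamma'(t)$. Since $\gamma''(t)=0$, we have
$t'(\Gamma'(t))=1$, and so $\rho'(v)=\rho$. Also $B'(v)=B>0$. Hence
$V_0'(v)>0$.
\item[(iv)] $\rho>2r$ and $|t|>\frac14$. Then $|y_*|>9$, and the other
coordinates of $y-\Gamma(0)$ have modulus less than $2$. So $B'=\pm e_*^*$,
where $e_*^*$ is the coordinate functional of index $*$. Suppose that
$V_0'=0$. Then $\rho'$ is a nonzero multiple of $e_*^*$. Evaluating it at
$w-w_*e_*$ gives $\sum_{n\in\Z}w_n\partial_n\nu(w)=0$. By \eqref{sign},
$\partial_n\nu(w)=0$ for all $n\in\Z$, so that
$\rho'=\partial_*\nu(w)\,(e_*^*-\kappa'(t)t')$. This is not a nonzero
multiple of $e_*^*$, a contradiction.
\end{itemize}

\smallskip
{\em The estimates.} Choose $0<\eta\leq r/2$ such that $B(y)<2\eta$ implies
$y\in\Omega$ and $\rho(y)<r$. Let $\|z\|\leq\eta$. If $y\notin\Omega$,
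then, since $\Gamma(0)=\theta(0)e_0$,
$$
V_0'(y)(y+z)=B(y)+B'(y)(z)+B'(y)(\Gamma(0))\geq-\|V_0'(y)\|_\infty .
$$
If $y\in\Omega$, let $J=\{*,0\}\cup\{n\in\Z:-\frac12<t-n<\frac34\}$. This
set has at most four elements, and it supports $\Gamma(0)$, $\Gamma(t)$ and
$t'$. By \eqref{sign}, \eqref{rho} and \eqref{derV},
$$
y_n\partial_nV_0(y)\geq\eta|\partial_nV_0(y)|\qquad\text{for }n\notin J.
$$
So only the indices in $J$ can contribute negatively to $V_0'(y)(y+z)$. As
$\Omega$ is bounded, there is a constant $M_0$ such that
$$
V_0'(y)(y+z)\geq-M_0\|V_0'(y)\|_\infty\qquad(y\in c_0,\ \|z\|\leq\eta).
$$
Put $V(y)=\arctan V_0(\eta y)$ and $M=1+M_0/\eta$. Then (1) holds because
$V_0=1+B$ outside a bounded set. Property (2) follows by choosing $e$ with
$V'(y)(e)=\|V'(y)\|_\infty$.

Finally, near a point $y$ with $\nu(y)\geq\eta$ the norm $\nu$ depends only
on the coordinates with $|y_n|\geq\eta/4$. On a bounded subset of $\ell_q$
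their number is at most some $m$. By symmetry, $\nu$ is then locally a fixed
smooth function on $\R^m\setminus\{0\}$, evaluated in a fixed compact set.
So its derivatives are bounded there. The function $t$ depends locally on
at most two coordinates, and implicit differentiation shows that each of
its derivatives is bounded. Each derivative of $\Gamma$ is bounded in
$\ell_q$. The chain rule now gives (3).
\end{proof}

\begin{center}
{\bf Proof of Theorem \ref{key}}.
\end{center}

{\em Step 1. The subspaces.} A space with a $C^1$ bump is Asplund
\cite[Section II.5]{DGZ}. Hence its separable subspaces have separable
duals, and its dual ball is weak$^*$ sequentially compact
\cite[Chapter XIII]{Die}.

Take an infinite-dimensional separable closed subspace $Z$ of $X$,
reflexive in case (b). Take a sequence $(z_i^*)$ in $X^*$ which contains
$D$ and whose restrictions to $Z$ are dense in $Z^*$. Mazur's procedure
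\cite[Chapter V]{Die} gives a normalized basic sequence with
$x_n\in Z\cap\bigcap_{i\leq n}\ker z_i^*$. Extend its coordinate
functionals to a bounded sequence $(x_n^*)$ in $X^*$. After passing to a
subsequence, $(x_n^*)$ has a weak$^*$ limit, which vanishes on every $x_m$.
Subtracting this limit, we may assume that $(x_n^*)$ is weak$^*$ null.

Split $\N$ into infinite sets $I_k$ with $\min I_k\geq k$, and define
$$
X_k=\overline{\spn}\Big\{x_n:n\in\bigcup_{j\geq k}I_j\Big\},\qquad
T_kx=(x_n^*(x))_{n\in I_k}\in c_0 .
$$
The operator $T_k$ vanishes on $X_{k+1}$, and it maps the norm-one vectors
$x_n\in X_k$, $n\in I_k$, onto the unit vectors of $c_0$. Since
$z_k^*+Z^\perp\subseteq X_k^\perp$, the space $E$ contains $D$, and it is
dense by the Hahn--Banach theorem.

We note the following fact.
\begin{itemize}
\item[($*$)] If $\psi$ is convex, coercive, $C^1$ and $L$-Lipschitz, then
$x\mapsto\inf\psi(x+X_k)$ is a uniform limit from below of convex, $C^1$,
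$L$-Lipschitz, $X_k$-invariant functions.
\end{itemize}
In case (a) this is Lemma \ref{smoothing}. In case (b) the infimum is
attained. So this convex function is touched from above at each point by a
translate of $\psi$, and it is itself $C^1$.

\smallskip
{\em Step 2. Flattening $\phi$.} After multiplying $\phi$ by a positive
number and adding a constant, we may assume that $\phi(x)\geq2+\|x\|$. Let
$L$ be its Lipschitz constant. Put $\sigma_k=5^{-k}$ and
$\phi_k(x)=\inf\phi(x+X_k)$, so that $\phi_1\leq\phi_2\leq\dots\leq\phi$. By
($*$) there are convex, $C^1$, $L$-Lipschitz, $X_k$-invariant functions
$Q_k$ with
$$
1\leq\phi_k-\sigma_k/8\leq Q_k\leq\phi_k .
$$
Let $\vartheta_k$ be a convex $C^\infty$ function on $\R$ with
$\vartheta_k(s)=2\sigma_k$ for $s\leq\sigma_k$ and $\vartheta_k(s)=s$ for
$s\geq3\sigma_k$. For a function $g$ on $X$ set
$$
S_kg=Q_k+\vartheta_k(g-Q_k).
$$
The function $(s,t)\mapsto s+\vartheta_k(t-s)$ is convex, and its partial
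derivatives are nonnegative with sum $1$. So $S_k$ preserves the class of
convex $L$-Lipschitz functions and does not increase uniform distances.
Also $g\leq S_kg\leq g+2\sigma_k$ if $g\geq\phi$. Therefore
$G_k=\lim_mS_kS_{k+1}\cdots S_m\phi$ exists, is convex and $L$-Lipschitz,
and satisfies
$$
G_k=S_kG_{k+1},\qquad \phi\leq G_k\leq\phi+\tfrac52\sigma_k .
$$

We check that $G_k$ is $C^1$. Fix $x$. With
$\lambda=\vartheta_k'(G_{k+1}(x)-Q_k(x))\in[0,1]$ we have
\begin{equation}\label{chain}
\begin{split}
G_k(x+h)-G_k(x)={}&(1-\lambda)Q_k'(x)(h)\\
&+\lambda\big(G_{k+1}(x+h)-G_{k+1}(x)\big)+o(\|h\|).
\end{split}
\end{equation}
Let $\Delta_k=\limsup_{h\to0}\big(G_k(x+h)+G_k(x-h)-2G_k(x)\big)/\|h\|$. By
\eqref{chain} and convexity, for $m\geq k$ and $s>0$,
$$
0\leq\Delta_k\leq\Delta_m\leq
\sup_{\|h\|=s}\frac{\phi(x+h)+\phi(x-h)-2\phi(x)+5\sigma_m}{s}.
$$
Letting $m\to\infty$ and then $s\to0$ gives $\Delta_k=0$. So the convex
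function $G_k$ is everywhere Fr\'echet differentiable, and hence $C^1$.
Iterating \eqref{chain} we also get
\begin{equation}\label{multiple}
G_j'(x)|_{X_k}\ \text{ is a nonnegative multiple of }\ G_k'(x)|_{X_k}
\qquad(j\leq k).
\end{equation}

If $\phi(c)\leq\phi_k(c)+\frac38\sigma_k$, then
$G_{k+1}(c)-Q_k(c)\leq\sigma_k$, and so $G_k(c)=Q_k(c)+2\sigma_k$. Since
$G_k\geq Q_k+2\sigma_k$ everywhere,
\begin{equation}\label{flat}
\phi(c)\leq\phi_k(c)+\tfrac38\sigma_k\quad\Longrightarrow\quad
G_k(c)=\min G_k(c+X_k).
\end{equation}

\smallskip
{\em Step 3. Centring the tubes.} Let $\mathcal A_k$ be the algebra of
bounded, $C^1$, Lipschitz, $X_k$-invariant functions on $X$. These algebras
increase with $k$. Take $V,K,M$ from Lemma \ref{tube}, and put
$\delta_k=\sigma_k/(4LM)$.

We shall find an $X_k$-invariant $C^1$ map $\tau_k:X\to c_0$ and a strictly
positive $\alpha_k\in\mathcal A_k$ such that $\alpha_k\|\tau_k'\|$ is
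bounded and, for each $x\in X$, some point $c_k(x)\in x+X_k$ satisfies
\begin{equation}\label{centre}
\phi(c_k(x))\leq\phi_k(x)+\sigma_k/8,\qquad
\|T_kc_k(x)-\tau_k(x)\|\leq\delta_k .
\end{equation}
No regularity of $c_k$ is needed.

The function $\omega=3\big((1+\nu^2)^{1/2}-1\big)\geq0$ is convex, $C^1$
and Lipschitz on $c_0$. It vanishes at $0$ and exceeds $1$ where
$\|y\|\geq1$. Let $(w_i)$ be dense in $c_0$, and set
$$
p_i(x)=\inf_{c\in x+X_k}
\Big\{\phi(c)+\omega\Big(\frac{T_kc-w_i}{\delta_k}\Big)\Big\}-\phi_k(x).
$$
Then $\inf_ip_i(x)=0$ for every $x$. If $p_i(x)<\sigma_k/8$, there is
$c^i\in x+X_k$ with $\phi(c^i)<\phi_k(x)+\sigma_k/8$ and
$\|T_kc^i-w_i\|<\delta_k$.

By ($*$), $p_i$ is a uniform limit of $X_k$-invariant $C^1$ Lipschitz
functions. Composing these with real cut-off functions we get
$g_i,h_i\in\mathcal A_k$, with values in $[0,1]$, such that
\begin{align*}
g_i&=1\ \text{ on }\{p_i<\sigma_k/16\},&
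g_i&=0\ \text{ on }\{p_i\geq\sigma_k/8\},\\
h_i&=1\ \text{ on }\{p_i<\sigma_k/32\},&
h_i&=0\ \text{ on }\{p_i\geq\sigma_k/16\}.
\end{align*}
The functions $\rho_i=g_i\prod_{j<i}(1-g_j)$ form a locally finite
partition of unity on $X$. Put $\tau_k=\sum_i\rho_iw_i$. By convexity,
$c_k(x)=\sum_i\rho_i(x)c^i$ satisfies \eqref{centre}. On the open set
$\{p_i<\sigma_k/16\}$ only $\rho_1,\dots,\rho_i$ can be nonzero, so
$\tau_k'$ is bounded there. We may thus take
$\alpha_k=\sum_i\eta_ih_i$, with sufficiently small $\eta_i>0$.

\smallskip
{\em Step 4. The perturbation.} Put $y_k=(T_k-\tau_k)/\delta_k$. This is an
$X_{k+1}$-invariant $C^1$ map from $X$ to $c_0$, and $\alpha_k\|y_k'\|$ is
bounded. Hence $\alpha_k\,(W\circ y_k)\in\mathcal A_{k+1}$ for every bounded
$C^1$ Lipschitz function $W$ on $c_0$.

Fix a $C^1$ Lipschitz function $\mu$ on $c_0$ with
$0<\mu(y)\leq\|V'(y)\|_\infty$ for all $y$. To obtain one, cover $c_0$ by
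countably many open $\nu$-balls on each of which $\|V'\|_\infty$ is bounded
away from $0$, and add up small smooth Lipschitz bumps which are positive
exactly on these balls. Starting from $m_0=1$, define
$$
b_k=\varepsilon_k\,\alpha_k\,\frac{m_{k-1}^2}{Q_k},\qquad
P_k=b_k\,(V\circ y_k),\qquad m_k=b_k\,(\mu\circ y_k).
$$
By induction $b_k\in\mathcal A_k$, $P_k,m_k\in\mathcal A_{k+1}$, and
$b_k,m_k>0$. The function $m_{k-1}^2/Q_k$ and the norm of its derivative
are bounded by a constant multiple of $m_{k-1}/Q_k$. So the numbers
$\varepsilon_k>0$ can be chosen successively in such a way that
\begin{equation}\label{small}
|P_k|+m_k+Kb_k+2Q_k\|P_k'\|\leq\tfrac14m_{k-1}\qquad\text{on }X.
\end{equation}
In particular $m_k\leq4^{-k}$, and
$$
P=\sum_{k=1}^\infty(-1)^kP_k
$$
is a $C^1$ Lipschitz function with values in $[-1,1]$.

\smallskip
{\em Step 5. The derivative of $P$.} Fix $x\in X$ and $k\in\N$. We claim
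that
\begin{equation}\label{test}
\text{some }v\in X_k\text{ satisfies }\ G_k'(x)(v)\geq0\ \text{ and }\
(-1)^kP'(x)(v)>0 .
\end{equation}
Let $e$ be given by Lemma \ref{tube}(2) for $y=y_k(x)$. Choose $u\in X_k$
with $\|u\|=1$ and $T_ku=e$, and put
$$
c=c_k(x)-M\delta_ku,\qquad v=x-c\in X_k .
$$
Then $\phi(c)\leq\phi_k(x)+\frac38\sigma_k$. By \eqref{flat} and convexity,
$$
G_k'(x)(v)\geq G_k(x)-G_k(c)\geq0 .
$$
Write $z_j=(\tau_j(x)-T_jc_j(x))/\delta_j$, so that $\|z_j\|\leq1$. We
estimate $P_j'(x)(v)$ for each $j$.

If $j<k$, then $P_j$ is $X_k$-invariant and $P_j'(x)(v)=0$.

If $j=k$, the $X_k$-invariance of $b_k$ and $\tau_k$ gives
$$
P_k'(x)(v)=b_k(x)\,V'(y)(y+z_k+Me)\geq m_k(x).
$$

If $j>k$, we split $v=(x-c_j(x))+(c_j(x)-c)$. The first summand lies in
$X_j$, so by Lemma \ref{tube}(1),
$$
|P_j'(x)(x-c_j(x))|=b_j(x)\,|V'(y_j(x))(y_j(x)+z_j)|\leq Kb_j(x).
$$
Since $\|\cdot\|\leq\phi-2$, both $c_j(x)$ and $c$ have norm at most
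$\phi_j(x)-1\leq Q_j(x)$. By \eqref{small},
$$
|P_j'(x)(v)|\leq Kb_j(x)+2Q_j(x)\|P_j'(x)\|\leq\tfrac14m_{j-1}(x)
\leq4^{k-j}m_k(x).
$$
Adding up, $(-1)^kP'(x)(v)\geq\frac23m_k(x)>0$. This proves \eqref{test}.

Suppose now that $P'(x)\in E_x$. By \eqref{multiple} there are $n\in\N$ and
$s\in\R$ such that $P'(x)=sG_n'(x)$ on $X_n$. Choose $k\geq n$ with
$(-1)^ks\leq0$. By \eqref{multiple} again, $(-1)^kP'(x)$ agrees on $X_k$
with a nonpositive multiple of $G_k'(x)$. This contradicts \eqref{test}.
\qed

\section[Other spaces]{Passing to spaces without rotund dual norms}

Two simple observations will be used here and in the next section.

\begin{lem}\label{transfer}
Let $p\in\N\cup\{\infty\}$.
\begin{itemize}
\item[(1)] Let $F:X\to\R$ be $C^p$, coercive and Lipschitz on bounded sets.
If $F'(X)$ misses a dense linear subspace of $X^*$, then $X$ has a $C^p$
Lipschitz bump which fails Rolle's theorem densely.
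\item[(2)] Suppose that $X=Z\oplus W$ has a $C^p$ (Lipschitz) bump, and that
$Z$ has a $C^p$ Lipschitz bump $f$ which fails Rolle's theorem densely.
Then $X$ has a $C^p$ (Lipschitz) bump which fails Rolle's theorem densely.
\end{itemize}
\end{lem}
\begin{proof}
(1) Take $s>F(0)$ and a $C^\infty$ function $\zeta$ with $\zeta=0$ on
$[s,\infty)$ and $\zeta'<0$ on $(-\infty,s)$. Since $F$ has no local
maximum, the interior of the support of $\zeta\circ F$ is $\{F<s\}$. On
this set $(\zeta\circ F)'$ is a nonzero multiple of $F'$.

(2) The space $W$ has a $C^p$ (Lipschitz) bounded starlike body; see
\cite[Proposition II.5.1]{DGZ} and \cite[Section 2]{AJ1}. Composing its
Minkowski functional with a real cut-off function gives a $C^p$ (Lipschitz)
bump $b$ on $W$ with no zeros in the interior of its support. Let
$E\subset Z^*$ be the dense subspace associated with $f$. On the interior
of its support, the bump $(z,w)\mapsto f(z)b(w)$ has derivative outside
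$\{a\in X^*:a|_Z\in E\}$, which is a dense subspace of $X^*$.
\end{proof}

\begin{center}
{\bf Proof of Corollary \ref{char}}.
\end{center}

Assume (1). A separable subspace of $X$ has a separable dual, so Theorem
\ref{main}(1) applies to its open unit ball if it is infinite-dimensional.
If it is also complemented, Lemma \ref{transfer}(2) gives (2).

Suppose next that $X$ contains a sequence $(x_n)$ equivalent to the basis
of $c_0$. As in Step 1 above, a subsequence has weak$^*$ null biorthogonal
functionals $x_n^*$. Then $x\mapsto\sum x_n^*(x)x_n$ is a projection onto a
copy of $c_0$, so it suffices to treat $c_0$. This case is essentially
contained in \cite{HJ}, and here is a direct argument. Take $a\in\ell_1$
with infinite support, and a smooth $\zeta:[0,\infty)\to[0,1]$ which is $1$
near $0$ and positive exactly on $[0,1)$. For $f=e^{a}\zeta(\nu)$, the
functional $f'(y)/f(y)-a$ is finitely supported whenever $\nu(y)<1$. So
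$f'(y)$ is not finitely supported.

The converse is trivial. \qed

\begin{center}
{\bf Proof of Corollary \ref{norm}}.
\end{center}

If $X$ contains $c_0$, use Corollary \ref{char}. If $X$ contains an
infinite-dimensional reflexive subspace, apply Theorem \ref{key}(b) to
$\phi=(1+\|\cdot\|^2)^{1/2}$, and then Lemma \ref{transfer}(1) to
$F=G_1+P$.

In the remaining case $X$ is not reflexive, and the conclusion is known
(compare \cite{AD}). Indeed, a $C^1$ norm has the Mazur intersection
property. By \cite{JM}, the norm-attaining functionals of a nonreflexive
space with this property form a set with empty interior. This set contains
$\mathcal C(f)$ for $f=\zeta(\|\cdot\|)$, with $\zeta$ as above. \qed

\section{How smooth can these bumps be?}

We begin with the obstruction. We need two classical results. First,
continuous polynomials of degree less than $q$ on $\ell_q$ are weakly
sequentially continuous \cite{Pel}. Second, by Stegall's principle
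\cite{Ste}, a proper lower semicontinuous function which is bounded below
on a closed bounded convex subset of a reflexive space attains its minimum
after a suitable, arbitrarily small, linear perturbation.

For $q=2$ the next lemma is just the inverse function theorem, and its
combination with Stegall's principle is a standard kind of argument. For
$q>2$ the second derivative is never invertible.

\begin{lem}\label{open}
Let $q$ be an even integer, and let $F$ be $C^q$ near $x_0\in\ell_q$.
Suppose that $F-c\|\cdot\|^q-a$ has a local minimum at $x_0$ for some $c>0$
and $a\in\ell_q^*$. Then $F'$ maps every neighbourhood of $x_0$ onto a
neighbourhood of $F'(x_0)$.
\end{lem}
\begin{proof}
Put $g(h)=F(x_0+h)-F(x_0)-F'(x_0)(h)$. The polynomial
$(s+1)^q-s^q-qs^{q-1}$ is positive on $\R$, so it has a positive minimum
$c_q$. By homogeneity, $(s+t)^q-s^q-qs^{q-1}t\geq c_qt^q$ for all real
$s,t$. Set $c'=cc_q$. For every sufficiently small $r>0$ we then have
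$$
g(h)\geq c'\|h\|^q,\qquad\|g^{(q)}(h)-g^{(q)}(0)\|\leq c'/2
\qquad(\|h\|\leq2r).
$$
Let $x$ and $x+h_n$ lie in the closed ball $B_r$ of radius $r$, with
$h_n\to0$ weakly. In the Taylor expansions of $g$ at $x$ and at $0$, with
increment $h_n$, the terms of degrees $1,\dots,q-1$ tend to $0$. So each of
$g(x+h_n)-g(x)$ and $g(h_n)$ differs from $g^{(q)}(0)(h_n,\dots,h_n)/q!$ by
at most $\frac{c'}2\|h_n\|^q+o(1)$. Consequently
$$
\liminf_n\big(g(x+h_n)-g(x)\big)\geq
\liminf_n\big(g(h_n)-c'\|h_n\|^q\big)\geq0 .
$$
Thus $g$ is weakly sequentially lower semicontinuous on $B_r$, and $g-x^*$
attains its minimum on $B_r$ for every $x^*\in\ell_q^*$. If
$\|x^*\|<c'r^{q-1}$, then $g-x^*$ is positive on the boundary and vanishes
at $0$. So the minimum is attained at an interior point, where $g'=x^*$.
\end{proof}

\begin{center}
{\bf Proof of Theorem \ref{classical}}.
\end{center}

We recall the following facts from \cite[Chapter V]{DGZ}. On $\ell_q$ and
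$L_q$ the function $\|\cdot\|^q$ is $C^p$ for $p<q$, and its derivative of
order $j\leq p$ is $O(\|x\|^{q-j})$. It is a polynomial if $q$ is an even
integer. If $q$ is not an even integer, these spaces have no $C^p$ bump
with $p\geq q$. Also, $L_q$ contains complemented copies of $\ell_q$ and of
$\ell_q(\ell_2)$, the latter because $L_q\cong\ell_q(L_q)$ and the span of
the Rademacher functions is complemented in $L_q$.

We already know that (1) implies (2).

\smallskip
{\em (2) implies (3).} Since $L_2\cong\ell_2$, it is enough to consider a
$C^q$ bump $f$ on $\ell_q$, with $q$ even. Put $F=f^{-2}$, with $F=+\infty$
where $f=0$. Apply Stegall's principle to $F-\|\cdot\|^q$ on a closed ball
containing $\supp f$. This gives a point $x_0$ as in Lemma \ref{open}, with
$f(x_0)\neq0$. Near $x_0$ we have $F'=-2f^{-3}f'$, and $f$ has constant
sign. So $\mathcal C(f)$ has nonempty interior.

\smallskip
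{\em (3) implies (1) when $p<q$.} By Lemma \ref{transfer}(2) we may assume
that $X=\ell_q$. We follow the scheme of \cite[Theorem 4.3]{AJ1}, with Lemma
\ref{tube} in place of Shkarin's diffeomorphism.

Let $\vartheta$ be smooth and convex on $\R$, constant on $(-\infty,M^q]$,
and equal to the identity on $[3M^q,\infty)$. Let $\chi$ be smooth, equal
to $1$ on $[0,3M^q]$ and to $0$ on $[4M^q,\infty)$. On $\ell_q$ define
$$
g(x)=\vartheta(\|x\|^q)+\varepsilon\,\chi(\|x\|^q)\,V(x).
$$
Suppose that $\|x\|^q\leq3M^q$, and take $e$ from Lemma \ref{tube}(2) for
$y=x$. The first summand is convex and is minimal at $-Me$, so
$g'(x)(x+Me)>0$. If $\varepsilon>0$ is small, then $g'(x)(x)>0$ whenever
$\|x\|^q\geq3M^q$. Hence $g$ has no critical points. By Lemma
\ref{tube}(3), there is a constant $C$ with
$$
\big|g(x)-\|x\|^q\big|\leq C,\qquad
\|g^{(j)}(x)\|\leq C(1+\|x\|)^{q-j}\quad(0\leq j\leq p).
$$
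Identify $X$ with $\ell_q(\ell_q)$, and for $x=(x_n)$ put
$$
F(x)=\sum_{n=1}^\infty2^{-nq}g(2^nx_n).
$$
By H\"older's inequality, the $j$-th derivative of any finite sum of terms
with $n>N$ has norm at most
$$
C\Big(\sum_{n>N}(2^{-n}+\|x_n\|)^q\Big)^{1-j/q}.
$$
For $j\leq p<q$ this is bounded on bounded sets, and it tends to $0$
uniformly on compact sets as $N\to\infty$. So the termwise derivatives have
continuous sums, and integration along segments shows that these are the
derivatives of $F$. Thus $F$ is $C^p$ and Lipschitz on bounded sets. It is
coercive because $|F-\|\cdot\|^q|\leq C$.

Every component of $F'(x)$ is nonzero. So $F'$ misses the dense subspace of
the functionals with finitely many nonzero components, and Lemma
\ref{transfer}(1) applies.

\smallskip
{\em (3) implies (1) when $X=L_q$ and $q\in\{4,6,\dots\}$.} We homogenize a
polynomial without critical points of the kind introduced by Shkarin
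\cite{Shk}. Let $H=L_2[0,1]$, $(Ax)(s)=sx(s)$ and $w(s)=(1-s)/2$. On the
Hilbert space $\R\oplus H$ consider the $q$-homogeneous polynomial
$$
R(t,x)=\frac{\|x\|^q}{q}-\frac{t^{q-2}}2\langle Ax,x\rangle
-t^{q-1}\langle w,x\rangle+Ct^q .
$$
By Young's inequality, $R(t,x)\geq c\|(t,x)\|^q$ for some $c>0$ if $C$ is
large. We claim that
$$
\partial_xR(t,x)=\|x\|^{q-2}x-t^{q-2}Ax-t^{q-1}w
$$
vanishes only at $(0,0)$. This is clear for $t=0$. For $t\neq0$ we may
assume by homogeneity that $t=1$. With $\lambda=\|x\|^{q-2}$, the equation
reads
$$
(\lambda-s)\,x(s)=(1-s)/2\qquad\text{for almost every }s\in[0,1].
$$
If $0\leq\lambda<1$, it has no square integrable solution. If
$\lambda\geq1$, it forces $|x(s)|\leq\frac12$ almost everywhere, so
$\lambda\leq2^{2-q}<1$, a contradiction. This proves the claim.

On $\ell_q(\R\oplus H)\cong\ell_q(\ell_2)$ define
$$
F\big((t_n,x_n)_n\big)=\sum_{n=1}^\infty\big(R(t_n,x_n)+2^{-n}t_n\big).
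$$
This is a continuous polynomial, by H\"older's inequality, and it is
coercive. The $n$-th component of its derivative is
$$
\big(\partial_tR(t_n,x_n)+2^{-n},\ \partial_xR(t_n,x_n)\big).
$$
If the second entry vanishes, then $(t_n,x_n)=0$ and the first entry equals
$2^{-n}$. So all components of $F'$ are nonzero at every point. The two
parts of Lemma \ref{transfer} finish the proof. \qed

\begin{rem}\label{analytic}
{\em Let $|\cdot|$ be an equivalent norm on $\ell_2$, with unit ball $B$.
Let $F$ be a $C^2$ function with $\big|F(x)-|x|^2\big|\leq\frac13$ on $B$.
For small $c>0$, Stegall's principle applied to $F-c\|\cdot\|^2$ on $B$
gives an interior minimum point as in Lemma \ref{open}. So $F'(B)$ has
nonempty interior. Hence the second question in
\cite[Open Problem 4.6]{AJ1}, on analytic or polynomial approximation of
squared norms, has a negative answer. The first question, on $C^1$
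Lipschitz approximation of norms, has a positive answer by Theorem
\ref{main}(3).}
\end{rem}

Our construction starts from a smooth convex function, and a bump alone
does not provide one. By Corollary \ref{char}, a counterexample to the
first question below would contain neither $c_0$ nor an
infinite-dimensional separable complemented subspace.

\begin{op}
{\em Does every infinite-dimensional Banach space with a $C^1$ bump have
one which fails Rolle's theorem densely?}
\end{op}

\begin{op}
{\em Let $X$ have a $C^2$ bump, and suppose that $\mathcal C(f)$ has
nonempty interior for every $C^2$ bump $f$ on $X$. Is $X$ isomorphic to a
Hilbert space?}
\end{op}

\end{document}
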